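# Generating weights and the Shimura correspondence for half-integral weight forms on compact Shimura curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D$ be a quaternion division algebra over a number field. We decompose the space of genuine automorphic forms on the metaplectic double cover of $\mathrm{SL}_1(D)$. It is multiplicity free, and its constituents lift to cuspidal representations of $\mathrm{GL}_2$ whose central character is odd at exactly the ramified places of $D$. Consequently a compact Shimura curve carries no modular form of weight $1/2$ for any congruence representation, and Riemann–Roch alone gives all generating weights in half-integral weight.

## 1. Introduction

This paper determines the generating weights of modules of half-integral weight modular forms for all congruence representations on all compact Shimura curves. We do this by establishing a Shimura correspondence for the metaplectic cover of the norm one group of a quaternion division algebra. The cover and its modular forms are described in Section 2.

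Candelori, Franc and Kopp [CFK] explain that, for a unitary representation of $\mathrm{Mp}_2(\mathbf Z)$, Riemann–Roch gives the generating weights once the critical weights $1/2$, $1$ and $3/2$ are understood. For Weil representations they treat $1/2$ and $3/2$ using the theorems of Serre–Stark [SS] and Skoruppa [Sk], which identify forms of weight $1/2$ with theta series. These theorems, like the correspondence of Shimura [Sh] and Waldspurger [W], rest on Fourier expansions and on the Weil representation of $\mathrm{Mp}_2$. Neither is available on a compact Shimura curve.

One might still expect theta series to transfer to such curves in the manner of Jacquet and Langlands. For instance, Dedekind's eta function generates a representation that is square-integrable at $2$ and $3$, which suggests a counterpart in discriminant $6$. Theorem 4.7 shows that there is none, for any discriminant or level.

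The explanation is our main result, Theorem 4.5. For a quaternion division algebra $D$ over any number field $F$, it gives a multiplicity-free decomposition
$$
L^2_{\rm gen}\big(\mathrm{SL}_1(D)\backslash\widetilde{\mathrm{SL}}_1(D_{\mathbf A})\big)=\bigoplus_{\tau}\ \bigoplus_{\substack{\sigma\in\Pi(\tau)\\ \sigma(-1)=1}}\sigma ,
$$
with packets $\Pi(\tau)$ defined by explicit character formulas. In the classical correspondence $\tau$ has trivial central character. Here $\tau$ runs over the automorphic representations of $D_{\mathbf A}^\times$ with a fixed central character $\chi$ such that
$$
\chi_v(-1)=-1\iff D\text{ is ramified at }v .
$$
Theta series would correspond to one-dimensional $\tau$. There are none, because $\chi$ is not a square. The theorem also classifies the genuine representations of the local covers at the ramified places, including the dyadic ones.

The main work is to find a product formula that replaces the one satisfied by the character of the Weil representation (Proposition 3.4). The character $\chi$ comes from a local sign: at a ramified place, the square of a lift of $-1$ is the negative of its value in the split group.

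At the split places we use the local theory of Waldspurger, Adams, Renard, Schultz and Li, quoted as Theorem 4.1. The idea of lifting squares to a double cover comes from Flicker [F], and the treatment of rational conjugacy classes follows Labesse–Langlands [LL]. For split metaplectic groups, the elliptic terms of the trace formula were stabilized by Li [L2]. Hiraga and Ikeda [HI] announced a stabilization for even covers of $\mathrm{SL}_2$. I have not seen their full account and cannot exclude some overlap concerning inner forms. Shi and Zhao [SZ] study local obstructions attached to inner forms of covers, which are related in spirit to the sign above. Quaternion algebras also occur in [W], but on the integral weight side, with the metaplectic group split. I know of no earlier proof of Theorem 4.5 or Theorem 4.7. The remaining critical weight, weight one, is not settled here.

*Notation and terminology*: We write $N$ and $T$ for reduced norm and trace, $(\cdot,\cdot)_v$ for the quadratic Hilbert symbol of $F_v$, and $\Theta_\tau$ for the character of a representation $\tau$. A subscript naming a set of places denotes a product over those places. A function or representation on a double cover is *genuine* if the nontrivial element of the kernel acts by $-1$. We fix a nontrivial character $\psi$ of $\mathbf A/F$. We let $\alpha_v(a)$ be the Weil index of $\psi_v(ax^2)$ and put $w_v(a)=\alpha_v(a)/\alpha_v(1)$.

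## 2. Vector-Valued Modular Forms on Shimura Curves

Let $\Sigma$ be the nonempty set of places where $D$ ramifies. Put $\varepsilon_v=-1$ for $v\in\Sigma$ and $\varepsilon_v=1$ otherwise. Let $G=\mathrm{SL}_1(D)$, and let $H=D^\times/F^\times$ be its adjoint group.

Brylinski and Deligne [BD, Theorem 4.7] attach to $G$ a central extension by $K_2$ whose quadratic form has value $1$ on a coroot. It has no nontrivial automorphisms and is compatible with extension of the base field. The Hilbert symbols turn it into topological double covers $\tilde G_v$ and $\tilde G(\mathbf A)$ with the following properties [BD, 4.10 and §10].

* The group $\tilde G(\mathbf A)$ is the restricted product of the $\tilde G_v$ with their kernels $\{\pm1\}$ identified. It has a canonical splitting $\iota$ over $G(F)$.
* Conjugation by $H_v$ lifts to a continuous action $\tilde g\mapsto{}^h\tilde g$ on $\tilde G_v$, extending the inner automorphisms. For $h\in H(F)$ we have ${}^h\iota(\gamma)=\iota(h\gamma h^{-1})$.
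* For $v\notin\Sigma$ we have $\tilde G_v=\mathrm{Mp}_2(F_v)$. Here the lifted action is unique, since $\mathrm{SL}_2(F_v)$ is perfect.

For the rest of this section, suppose that $F$ is totally real and that $D$ splits at exactly one real place $v_0$. Let $K$ be a compact open subgroup of $G(\mathbf A^{v_0})$, and put $\Gamma=G(F)\cap K\subset\mathrm{SL}_2(\mathbf R)$. Up to commensurability, these are all the cocompact arithmetic Fuchsian groups.

Let $\tilde K$ and $\tilde\Gamma\subset\mathrm{Mp}_2(\mathbf R)$ be the preimages of $K$ and $\Gamma$. Elements of $\tilde\Gamma$ are pairs $\tilde\gamma=(\gamma,\phi)$ with $\phi(z)^2=cz+d$. Writing $\iota(\gamma)=\tilde\gamma\tilde\gamma'$ defines a homomorphism $\tilde\gamma\mapsto\tilde\gamma'$ from $\tilde\Gamma$ to $\tilde K$.

**Definition 2.1.** A *congruence representation* of $\tilde\Gamma$ is a representation $\rho(\tilde\gamma)=r(\tilde\gamma')$, where $r\colon\tilde K\to\mathrm{GL}(V)$ is continuous, genuine and finite-dimensional. For $k\in\frac12+\mathbf Z$, let $M_k(\rho)$ be the space of holomorphic functions $f\colon\mathfrak h\to V$ on the upper half-plane such that
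$$
f(\gamma z)=\phi(z)^{2k}\rho(\gamma,\phi)f(z)\qquad\text{for all }(\gamma,\phi)\in\tilde\Gamma .
$$

Such representations exist and are unitary, since $\tilde K$ is compact. Applied to $M_2(\mathbf Q)$, the same definition includes the Weil representations of odd signature studied in [CFK].

Choose scalar forms $P,Q$ for $\Gamma$, of positive even weights $a,b$, with no common zero. They form a regular sequence on $M(\rho)=\bigoplus_kM_k(\rho)$, so this module is free over $\mathbf C[P,Q]$. The weights of a homogeneous basis are its *generating weights*. If $h_k=\dim M_k(\rho)$, the generating weight $k$ has multiplicity
$$
m_k=h_k-h_{k-a}-h_{k-b}+h_{k-a-b}.\tag{2.1}
$$

Let $V_k\subset V$ be the subspace fixed by $\phi^{2k}\rho(\gamma,\phi)$ for all $(\gamma,\phi)\in\tilde\Gamma$ with $\gamma=\pm1$, and put $d_k=\dim V_k$. Let $z_j$ represent the elliptic points, of orders $e_j$, and let $(\gamma_j,\phi_j)$ rotate about $z_j$ through $2\pi/e_j$. Define $L_{j,k}\in\mathrm{End}(V_k)$, with eigenvalues in $[0,1)$, by
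$$
e^{2\pi iL_{j,k}}=\phi_j(z_j)^{2k}\rho(\gamma_j,\phi_j).
$$
The space $M_k(\rho)$ consists of the sections of an orbifold bundle of rank $d_k$ and degree $kd_k\,\mathrm{area}(\Gamma\backslash\mathfrak h)/4\pi$. By Riemann–Roch, its Euler characteristic is
$$
\mathrm{RR}_k(\rho)=d_k(k-1)\frac{\mathrm{area}(\Gamma\backslash\mathfrak h)}{4\pi}+\sum_j\Big(d_k\frac{e_j-1}{2e_j}-\operatorname{Tr}L_{j,k}\Big).
$$
Serre duality gives
$$
\dim M_k(\rho)-\dim M_{2-k}(\rho^*)=\mathrm{RR}_k(\rho).\tag{2.2}
$$
There are no forms of negative weight, by the maximum principle applied to $\log(y^k\|f\|^2)$. Only the weights $1/2$ and $3/2$ are left undetermined.

## 3. Quaternion Algebras and the Weil Character

Let $F$ again be any number field. For $\delta\in D_v^\times$ put
$$
\delta^\natural=\delta^2/N\delta\in G_v .
$$
Throughout, $t$ denotes the trace of $\gamma=\delta^\natural$, so that $t+2=(T\delta)^2/N\delta$. The map $\natural$ is an isomorphism from $\{T\delta\ne0\}\subset H$ onto $\{t\neq-2\}\subset G$, with inverse $\gamma\mapsto1+\gamma$. For $T\delta\neq0$ set
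$$
W_v(\delta)=(T\delta,-N\delta)_v\;w_v(N\delta)\;|t+2|_v^{-1/2}.
$$
The product formulas for Hilbert symbols, Weil indices and absolute values give $\prod_vW_v(\delta)=1$ for $\delta\in D^\times$ of nonzero trace.

For $v\notin\Sigma$ fix isomorphisms $D_v\cong M_2(F_v)$, integral for almost all $v$. Then $\tilde G_v$ lies in Kubota's cover of $\mathrm{GL}_2(F_v)$. Its elements are pairs $[g,\pm1]$, and its cocycle is
$$
c(g,g')=\Big(\frac{x(gg')}{x(g)},\ \frac{x(gg')}{x(g')\,Ng}\Big)_v .
$$
Here $x(g)$ is the lower left entry of $g$ if this is nonzero, and the lower right entry otherwise. If $\delta,\beta$ are units of a quadratic étale subalgebra $E_v$, then by [KP, §0.1] their lifts satisfy
$$
\tilde\delta\tilde\beta=(\delta,\beta)_{E_v}\,(N\delta,N\beta)_v\;\tilde\beta\tilde\delta .\tag{3.1}
$$
We will often use the identity $(\delta,z)_{E_v}=(N\delta,z)_v$ for $z\in F_v^\times$.

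For $v\notin\Sigma$, define a lift of $\delta^\natural$ by
$$
\lambda_v(\delta)=\tilde\delta^{\,2}\,[N\delta,1]^{-1}\in\tilde G_v .
$$
For a fixed $\delta\in D^\times$, this lies in the standard lift of $\mathrm{SL}_2(\mathcal O_v)$ for almost all $v$. Let $\omega_v^+$ and $\omega_v^-$ be the even and odd Weil representations attached to $\psi_v$.

**Lemma 3.1.** *Let $v\notin\Sigma$ and $a=N\delta$.*

1. *For $z\in F_v^\times$ and $g\in G_v$, we have $\lambda_v(z\delta g)=(z,-a)_v\,\lambda_v(\delta)\cdot{}^{\delta^{-1}}\tilde g\cdot\tilde g$.*
2. *For $h\in D_v^\times$, we have $\lambda_v(h\delta h^{-1})=(Nh,a)_v\,{}^h\lambda_v(\delta)$.*
3. *For $\delta,\beta\in E_v^\times$, we have $\lambda_v(\delta\beta)=(\delta,\beta)_{E_v}\lambda_v(\delta)\lambda_v(\beta)$.*
4. *If $t\neq\pm2$, then $(\Theta_{\omega_v^+}-\Theta_{\omega_v^-})(\lambda_v(\delta))=W_v(\delta)$.*

*Proof.* For scalars we have $[z,1][z',1]=[zz',(z,z')_v]$, and $[z,1]$ commutes with $\tilde h$ up to the sign $(z,Nh)_v$. These rules and (3.1) give (1)–(3).

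For (4), let $\gamma=\delta^\natural=\left(\begin{smallmatrix}p&q\\ r&s\end{smallmatrix}\right)$. By continuity we may assume $r\ne0$. The cocycle gives $c(\delta,\delta)=(T\delta,-a)_v$ and $c(\gamma,a)=(a,r)_v$. Hence
$$
\lambda_v(\delta)=[\gamma,\,(T\delta,-a)_v(a,r)_v].
$$
The element $[\gamma,1]$ is the product of the canonical lifts of an upper, a lower and an upper unipotent matrix. In the Schrödinger model it therefore has the kernel
$$
\alpha_v(-r)\,|r|^{-1/2}\,\psi_v\big((px^2-2xy+sy^2)/r\big),
$$
for the measure self-dual with respect to $\psi_v(2xy)$. The difference of the two characters is the integral of this kernel over $y=-x$ (see [T]). It equals
$$
\alpha_v(-r)\,\alpha_v(r(t+2))\,|t+2|^{-1/2}=(r,t+2)_v\,w_v(t+2)\,|t+2|^{-1/2}.
$$
Since $t+2$ and $a$ agree modulo squares, (4) follows. ∎

At the ramified places we obtain what we need from reciprocity. Let $Z_v\in\tilde G_v$ be a lift of $-1\in G_v$.

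**Lemma 3.2.** *Let $v$ be any place.*

1. *If $E_v\subset D_v$ is quadratic étale, $e\in E_v^\times$ and $g\in E_v^1$, then ${}^e\tilde g=(e,g)_{E_v}\tilde g$. In particular ${}^hZ_v=(Nh,-1)_vZ_v$ for all $h\in D_v^\times$.*
2. *We have $Z_v^2=\varepsilon_v\,(-1,-1)_v$.*

*Proof.* For $v\notin\Sigma$, both statements follow from (3.1) and the cocycle. Let $v\in\Sigma$.

(1) After conjugation, $E_v$ is the completion of a quadratic field $E\subset D$. For $e\in E^\times$ and $g\in E^1$ we have ${}^e\iota(g)=\iota(g)$. By the split case and Hilbert reciprocity for $E$, the element $e$ acts on a lift of $g$ to $\tilde G_\Sigma$ by the sign $(e,g)_{E_\Sigma}$. Both signs are continuous in $(e,g)$. The group $E^\times\times E^1$ is dense in $E_\Sigma^\times\times E_\Sigma^1$, by weak approximation and Hilbert's Theorem 90. So the formula holds on $E_\Sigma$, and hence at $v$.

(2) If $v$ is real, then $\tilde G_v=\mathrm{SU}(2)\times\{\pm1\}$, since $\mathrm{SU}(2)$ is simply connected. Thus $Z_v^2=1=-(-1,-1)_v$.

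If $v$ is finite, the statement depends only on $D_v$. We may therefore change the global field, keeping $F_v$, and assume that $\Sigma$ consists of $v$ and one real place. Now $\prod_uZ_u^2=\iota(-1)^2=1$ and $\prod_u\varepsilon_u(-1,-1)_u=1$. The factors agree at every $u\ne v$, so they agree at $v$. ∎

Let $X_v$ be the space of pairs $(\delta,\tilde\gamma)\in D_v^\times\times\tilde G_v$ with $\tilde\gamma$ above $\delta^\natural$. It is a double cover of $D_v^\times$. The group $F_v^\times\times G_v$ acts on it on the right by
$$
(\delta,\tilde\gamma)\cdot(z,g)=\big(z\delta g,\ (z,-N\delta)_v\,\tilde\gamma\cdot{}^{\delta^{-1}}\tilde g\cdot\tilde g\big),
$$
which does not depend on the lift $\tilde g$. The stabilizer of $\delta$ is generated by the pair $(z,g)=(-1,-1)$. By Lemma 3.2,
$$
\text{this pair sends }(\delta,\tilde\gamma)\text{ to }(\delta,\varepsilon_v\tilde\gamma).\tag{3.2}
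$$
Define $X_\Sigma$ and its action in the same way.

**Lemma 3.3.** *Let $a\in N(D^\times)$, and let $b\in F^\times$ be a square at every place of $\Sigma$. Then $a$ and $b$ are both norms from some quadratic field $E\subset D$.*

*Proof.* At each $v\in\Sigma$ the form $x^2-ay^2$ represents a nonsquare. For real $v$ this holds because $a>0$. For finite $v$, its nonzero values form a subgroup of index at most $2$, while the squares have index at least $4$. At these places the form $x'^2-by'^2$ represents everything.

The quadric $x^2-ay^2=x'^2-by'^2$ has a rational point, so it satisfies weak approximation. It therefore has a rational point at which the common value $d$ is a nonsquare at all $v\in\Sigma$. Then $E=F(\sqrt d)$ embeds in $D$, and $a,b$ are norms from $E$. ∎

**Proposition 3.4.** *There exist*

* *a unitary Hecke character $\chi$ with $\chi_v(-1)=\varepsilon_v$ for all $v$,*
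* *unitary characters $\mu_v$ of $F_v^\times$ for $v\notin\Sigma$, almost all unramified, with $\mu_v^2=\chi_v$,*
* *smooth genuine functions $\eta_v\colon X_v\to\mathrm U(1)$ for all $v$, with $\eta_v(1,1)=1$,*

*such that:*

1. *$\eta_v(\delta,\lambda_v(\delta))=\mu_v(N\delta)^{-1}$ for $v\notin\Sigma$;*
2. *$\eta_v(x\cdot(z,g))=\chi_v(z)^{-1}\eta_v(x)$;*
3. *$\eta_v(h\delta h^{-1},{}^h\tilde\gamma)=(Nh,N\delta)_v\,\eta_v(\delta,\tilde\gamma)$;*
4. *$\prod_v\eta_v(\delta,\iota(\delta^\natural)_v)=1$ for all $\delta\in D^\times$.*

*Proof.* For $\delta\in D^\times$, define $\lambda_\Sigma(\delta)\in\tilde G_\Sigma$ by
$$
\iota(\delta^\natural)=\lambda_\Sigma(\delta)\prod_{v\notin\Sigma}\lambda_v(\delta),
$$
and put $\xi(\delta)=(\delta,\lambda_\Sigma(\delta))\in X_\Sigma$. Lemma 3.1 and Hilbert reciprocity give
$$
\xi(z\delta g)=\xi(\delta)\cdot(z,g)\qquad(z\in F^\times,\ g\in G(F)),\tag{3.3}
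$$
$$
\lambda_\Sigma(\delta\beta)=(\delta,\beta)_{E_\Sigma}\,\lambda_\Sigma(\delta)\lambda_\Sigma(\beta)\qquad(\delta,\beta\in E^\times\subset D^\times).\tag{3.4}
$$

*Step 1: a character.* Let $\Lambda$ be the group of pairs $(b,z)\in F^\times\times F_\Sigma^\times$ with $z^2=b$. Given $(b,z)\in\Lambda$ and $a\in N(D^\times)$, choose $\delta,\delta'\in D^\times$ of norms $a$ and $ab$. Then $\delta'=z\delta g$ with $g\in G_\Sigma$, and
$$
\xi(\delta')=\kappa_a(b,z)\;\xi(\delta)\cdot(z,g)
$$
for a sign $\kappa_a(b,z)$. By (3.3) the sign is independent of $\delta$ and $\delta'$. The definition gives
$$
\kappa_a(bb',zz')=\kappa_a(b,z)\,\kappa_{ab}(b',z').
$$

We claim that $\kappa_a=\kappa_1$. By Lemma 3.3, take $\delta,\beta\in E^\times$ of norms $a,b$. Put $\delta'=\delta\beta$, so that $g=z^{-1}\beta\in E_\Sigma^1$. The definition of the signs and Lemma 3.2(1) give
$$
\lambda_\Sigma(\beta)=\kappa_1(b,z)\,(z,-1)_\Sigma\,\tilde g^2,\qquad
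\lambda_\Sigma(\delta\beta)=\kappa_a(b,z)\,(z,-a)_\Sigma\,(\delta,g)_{E_\Sigma}\,\lambda_\Sigma(\delta)\,\tilde g^2 .
$$
Substitute these in (3.4). Since $(\delta,\beta)_{E_\Sigma}=(a,z)_\Sigma(\delta,g)_{E_\Sigma}$, all symbols cancel, and the claim follows. Hence $\kappa=\kappa_1$ is a character of $\Lambda$.

By (3.3), $\kappa(z^2,z)=1$ for $z\in F^\times$. By (3.2), $\kappa(1,z)=-1$ when $z$ is $-1$ at one place of $\Sigma$ and $1$ at the others.

*Step 2: the Hecke character.* Embed $\Lambda$ in $\mathbf A^\times$, using $z$ at the places of $\Sigma$ and $b$ elsewhere. Its image is discrete, because squaring the $\Sigma$-components maps it into $F^\times$ with finite kernel. So $\kappa$ extends to a continuous unitary character of $\mathbf A^\times$.

Call its components $\mu_v$ for $v\notin\Sigma$ and $\chi_v$ for $v\in\Sigma$. Put $\mu=\prod_{v\notin\Sigma}\mu_v$, so that $\kappa(b,z)=\mu(b)\chi_\Sigma(z)$. Set $\chi_v=\mu_v^2$ for $v\notin\Sigma$. The values of $\kappa$ found in Step 1 say that $\chi=\prod_v\chi_v$ is trivial on $F^\times$ and that $\chi_v(-1)=\varepsilon_v$.

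*Step 3: the functions.* For $v\notin\Sigma$, define $\eta_v$ by (1). Then (2) and (3) follow from Lemma 3.1.

The orbits of $F_\Sigma^\times\times G_\Sigma$ on $D_\Sigma^\times$ are open, so each contains some $\delta\in D^\times$. Above this orbit, define a genuine function $\eta_\Sigma$ by
$$
\eta_\Sigma\big(\xi(\delta)\cdot(z,g)\big)=\chi_\Sigma(z)^{-1}\mu(N\delta).
$$
It is well defined by (3.2), and it is smooth. If $\delta'=z\delta g$ is another rational point of the orbit and $b=z^2$, then
$$
\eta_\Sigma(\xi(\delta'))=\kappa(b,z)\,\chi_\Sigma(z)^{-1}\mu(N\delta)=\mu(N\delta').
$$
This is the product formula (4), with the places of $\Sigma$ taken together. Applied to $\delta$ and $h\delta h^{-1}$, it gives (3) for $\eta_\Sigma$ when $h$ and $\delta$ are rational. By density, (3) holds for all $h,\delta\in D_\Sigma^\times$.

It remains to factor $\eta_\Sigma$. For $v\in\Sigma$, let $\eta_v$ be its restriction to $X_v\subset X_\Sigma$. By (3.4) and density, for every quadratic field $E\subset D$ and all $\delta,\beta\in E_\Sigma^\times$,
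$$
\eta_\Sigma(\delta\beta,\tilde\gamma\tilde\gamma')=(\delta,\beta)_{E_\Sigma}\,\eta_\Sigma(\delta,\tilde\gamma)\,\eta_\Sigma(\beta,\tilde\gamma').
$$
The symbol is trivial when $\delta$ and $\beta$ are supported at disjoint sets of places. Hence $\eta_\Sigma=\prod_{v\in\Sigma}\eta_v$ above each $E_\Sigma^\times$. These sets together contain $D^\times$, so the equality holds everywhere by continuity. ∎

**Remark 3.5.** Any unitary Hecke character with the signs $\chi_v(-1)=\varepsilon_v$ can be used. The ratio of two such characters kills $\prod_v\{\pm1\}$, whose image is the $2$-torsion of the idele class group. The ratio is therefore a square $\nu^2$, and we may replace $\eta_v$ by $\eta_v\,\nu_v(N\delta)^{-1}$.

Fix data as in Proposition 3.4. For $T\delta\ne0$ define the *transfer factor*
$$
\Delta_v(\delta,\tilde\gamma)=\eta_v(\delta,\tilde\gamma)\,W_v(\delta).
$$
It has absolute value $|t+2|_v^{-1/2}$, and it satisfies
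$$
\Delta_v(z\delta,\tilde\gamma)=\chi_v(z)^{-1}\Delta_v(\delta,\tilde\gamma),\qquad
\Delta_v(h\delta h^{-1},{}^h\tilde\gamma)=(Nh,t+2)_v\,\Delta_v(\delta,\tilde\gamma),\tag{3.5}
$$
$$
\prod_v\Delta_v(\delta,\iota(\delta^\natural)_v)=1\qquad(\delta\in D^\times,\ T\delta\neq 0).\tag{3.6}
$$

**Definition 3.6.** Let $\tau$ be an irreducible unitary representation of $D_v^\times$ with central character $\chi_v$. Define a genuine class function on the regular semisimple elements of $\tilde G_v$ by
$$
\Xi_\tau(\tilde\gamma)=\Delta_v(1+\gamma,\tilde\gamma)\,\Theta_\tau(1+\gamma).
$$

For $v\notin\Sigma$, Lemma 3.1(4) shows that $\Xi_\tau$ is $\Theta_{\omega_v^+}-\Theta_{\omega_v^-}$ times the character of the representation $\tau\otimes\mu_v^{-1}$ of $\mathrm{PGL}_2(F_v)$. So at the split places it is the character lift of Adams and Schultz.

## 4. The Shimura correspondence for $\mathrm{SL}_1(D)$

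Let $R$ be the representation of $\tilde G(\mathbf A)$ on the genuine functions in $L^2(\iota(G(F))\backslash\tilde G(\mathbf A))$. Let $R_\chi$ be the representation of $D_{\mathbf A}^\times$ on $L^2(D^\times\backslash D_{\mathbf A}^\times,\chi)$. Both quotients are compact modulo the center. We compare the traces of these two representations.

### 4.1. Matching functions

Identify the Lie algebras of $G$ and $H$, and choose invariant volume forms over $F$ with $d\delta=2\,d\gamma$ at the identity. The derivative of $\natural$ at $\delta$ is $1+\operatorname{Ad}\delta^{-1}$, of determinant $2(t+2)$. Hence, under $\gamma=\delta^\natural$,
$$
d\gamma=(t+2)\,d\delta .\tag{4.1}
$$
We use the associated Tamagawa measures. Then $G(F)\backslash G(\mathbf A)$ and $H(F)\backslash H(\mathbf A)$ have volumes $1$ and $2$.

On maximal tori we use measures that correspond under the isomorphism $\natural\colon E_v^\times/F_v^\times\to E_v^1$. Its derivative is $2$, so the open embedding $E_v^1\backslash G_v\to E_v^\times\backslash D_v^\times$ preserves quotient measures.

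For a genuine $f\in C_c^\infty(\tilde G_v)$ and $T\delta\neq0$, put
$$
f^\natural(\delta)=|t+2|_v\,\Delta_v(\delta,\tilde\gamma)\,f(\tilde\gamma).
$$
Let $\varphi$ be a smooth function on $D_v^\times$, compactly supported modulo the center and transforming under it by $\chi_v^{-1}$. We say that $\varphi$ *matches* $f$ if $\varphi$ and $f^\natural$ have the same orbital integrals wherever $t\ne\pm2$. In that case Weyl's integration formula and (4.1) give
$$
\operatorname{Tr}\tau(\varphi)=\int_{G_v}f\,\Xi_\tau\,d\gamma .\tag{4.2}
$$

The following results are known for $\mathrm{PGL}_2=\mathrm{SO}_3$. We have twisted them by $\mu_v\circ N$. Part (1) is the transfer theorem and fundamental lemma of [R] and [L1]. Part (2) combines the local correspondence of [W] (see also [GS]) with the character identities of [A] and [Sc] (see also [Lu]). For principal series, the identity is just the formula for an induced character.

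**Theorem 4.1** (Adams, Li, Renard, Schultz, Waldspurger). *Let $v\notin\Sigma$.*

1. *Every genuine $f\in C_c^\infty(\tilde G_v)$ has a matching function. For almost all $v$, the genuine extension of the characteristic function of $\mathrm{SL}_2(\mathcal O_v)$ is matched by the $\chi_v^{-1}$-equivariant extension of the characteristic function of $\mathrm{GL}_2(\mathcal O_v)$.*
2. *For infinite-dimensional unitary $\tau$, we have $\Xi_\tau=\sum_{\sigma\in\Pi(\tau)}\Theta_\sigma$, where the $\Pi(\tau)$ are pairwise disjoint sets of irreducible genuine unitary representations.*
   * *If $\tau$ is a principal or complementary series, $\Pi(\tau)$ consists of the irreducible genuine principal series with the same inducing parameter as $\tau\otimes\mu_v^{-1}$.*
   * *If $\tau$ is square-integrable, $\Pi(\tau)$ consists of two square-integrable representations with different central characters. When $F_v=\mathbf R$ and $\tau$ has weight $2n$, their extremal weights are $\pm(n+\frac12)$.*

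**Lemma 4.2.** *At every place, every genuine $f\in C_c^\infty(\tilde G_v)$ has a matching function $\varphi$ with $\varphi(1)=f^\natural(1)$.*

*Proof.* Let $v\notin\Sigma$, and let $\varphi$ be any matching function. Multiply $f^\natural$ by a smooth function of $t$ that equals $1$ near $t=2$ and has small support. The product is smooth and compactly supported modulo the center, since $\natural$ is an isomorphism where $t\neq-2$. Its regular orbital integrals near $1$ are those of $\varphi$. By Harish-Chandra, these integrals determine the value at $1$.

For $v\in\Sigma$, let $\varphi$ be the average of $f^\natural$ under conjugation by the compact group $H_v$. We need only check that $\varphi$ extends smoothly across $T\delta=0$. The function $f^\natural$ is a smooth function times $(T\delta,-N\delta)_v|T\delta|_v$. If $v$ is real, this factor is $T\delta$, which is smooth.

If $v$ is finite and $\delta$ is close to the locus $T\delta=0$, then $\tilde\gamma$ is close to $\pm Z_v$. Since $f$ is locally constant, Lemma 3.2(1) and (3.5) give
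$$
f^\natural(h\delta h^{-1})=(Nh,-N\delta)_v\,f^\natural(\delta)\qquad(h\in D_v^\times).
$$
Now $-N\delta$ is a nonsquare near that locus, because it equals $\delta^2$ on it. Also $N\colon D_v^\times\to F_v^\times$ is onto. So the average vanishes near the locus. ∎

### 4.2. Computation of $\operatorname{Tr}R(f)$

Let $f=\prod f_v$ be a genuine test function, and put $f^-(x)=f(\iota(-1)x)$. Let $\varphi$ and $\varphi^-$ match $f$ and $f^-$ at every place. We take them as in Lemma 4.2, and as in Theorem 4.1(1) at almost all places.

**Proposition 4.3.** *We have*
$$
\operatorname{Tr}R(f)=\tfrac12\operatorname{Tr}R_\chi(\varphi)+\tfrac12\operatorname{Tr}R_\chi(\varphi^-).
$$

*Proof.* We compare the sums over conjugacy classes in the trace formulas for the two compact quotients.

*Central terms.* On the left these give $f(1)+f^-(1)$. On the right they give $\varphi(1)+\varphi^-(1)$. The two agree by Lemma 4.2 and (3.6).

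*Elements of trace zero in $D^\times$.* Such an element $\delta$ is conjugate to $-\delta$. For $v\in\Sigma$ we have $\varphi_v(-x)=-\varphi_v(x)$, so the local orbital integral at $\delta$ vanishes. The same applies to $\varphi^-$. These classes contribute nothing.

*The remaining terms.* Fix $\gamma\in G(F)$ of trace $t\neq\pm2$, and put $E=F(\gamma)$. Let $C$ be the common volume of $E^1\backslash E^1_{\mathbf A}$ and $E^\times\mathbf A^\times\backslash E_{\mathbf A}^\times$. Define
$$
O^\pm_\gamma(f)=\int_{E_{\mathbf A}^\times\backslash D_{\mathbf A}^\times}f\big({}^{h^{-1}}\iota(\gamma)\big)\,(Nh,t\pm2)_{\mathbf A}\,dh .
$$
The integrands are left $E_{\mathbf A}^\times$-invariant. Indeed $\gamma=(1+\gamma)^2/(t+2)$, so by Lemma 3.2(1) an element $e\in E_{\mathbf A}^\times$ acts on $\iota(\gamma)$ by the sign $(Ne,t+2)_{\mathbf A}=(Ne,t-2)_{\mathbf A}$.

By Skolem–Noether, the $G(F)$-classes of trace $t$ are indexed by $N(D^\times)/N(E^\times)$. By Hasse's norm theorem they lie in distinct $G(\mathbf A)$-classes. Together these $G(\mathbf A)$-classes correspond to the subgroup
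$$
U=E_{\mathbf A}^\times D^\times G(\mathbf A)\subset D_{\mathbf A}^\times .
$$
By class field theory and the Hasse–Schilling norm theorem, $U$ is the kernel of $h\mapsto(Nh,t^2-4)_{\mathbf A}$.

The symbol $(Nh,t+2)_{\mathbf A}$ is trivial on $D^\times G(\mathbf A)$. So the elements of trace $t$ contribute $C$ times the integral defining $O_\gamma^+(f)$, restricted to $U$. The characteristic function of $U$ is $\frac12(1+(Nh,t^2-4)_{\mathbf A})$, so this contribution is
$$
\tfrac C2\big(O_\gamma^+(f)+O_\gamma^-(f)\big)=\tfrac C2\big(O_\gamma^+(f)+O_{-\gamma}^+(f^-)\big).
$$
The last equality uses ${}^h\iota(-1)=(Nh,-1)_{\mathbf A}\,\iota(-1)$.

In $H(F)$ there is exactly one class with invariant $t$, that of $1+\gamma$. Its centralizer is $E^\times/F^\times$. Every noncentral class with $T\delta\neq0$ arises in this way. By matching, (3.5) and (3.6), this class contributes $C\,O_\gamma^+(f)$ to $\operatorname{Tr}R_\chi(\varphi)$. Likewise the class of $1-\gamma$ contributes $C\,O^+_{-\gamma}(f^-)$ to $\operatorname{Tr}R_\chi(\varphi^-)$. Summing over $t$ completes the proof. ∎

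### 4.3. Computation of the multiplicities

Let $v\in\Sigma$. The central subgroup $\{\pm1,\pm Z_v\}$ of $\tilde G_v$ has two genuine characters $\zeta$. Let
$$
\Xi_{\tau,\zeta}(\tilde\gamma)=\tfrac12\big(\Xi_\tau(\tilde\gamma)+\zeta(Z_v)^{-1}\,\Xi_\tau(Z_v\tilde\gamma)\big)
$$
be the corresponding components of $\Xi_\tau$. Inner products are taken for the Haar probability measure on $G_v$.

**Lemma 4.4.** *If $v\in\Sigma$ is real and $\dim\tau=2m$, then $\Xi_\tau$ is the irreducible genuine character of dimension $m$. If $v\in\Sigma$ is finite, the functions $\Xi_{\tau,\zeta}$ form an orthonormal family, and $\Xi_{\tau,\zeta}$ equals $\dim\tau/(2|2|_v)$ near the identity.*

*Proof.* Let $v$ be real. Then $\dim\tau$ is even, since $\chi_v(-1)=-1$. For $\delta\in\mathrm{SU}(2)$ with eigenvalues $e^{\pm i\theta}$, Proposition 3.4(2) gives $\Delta_v(\delta,\tilde\delta^2)=1/T\delta$. Hence
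$$
\Xi_\tau(\tilde\delta^2)=\frac{\sin2m\theta}{2\cos\theta\,\sin\theta}=\frac{\sin 2m\theta}{\sin2\theta},
$$
which is the character of dimension $m$ at $\delta^2$.

Let $v$ be finite. The projection $G_v\to H_v$ has kernel of order $2$, image of index $4/|2|_v$, and Jacobian $|2|_v$. Thus $\operatorname{vol}H_v=2\operatorname{vol}G_v$. By (4.1) and Schur orthogonality,
$$
\langle\Xi_\tau,\Xi_{\tau'}\rangle=\frac1{\operatorname{vol}G_v}\int_{H_v}\Theta_\tau\overline{\Theta}_{\tau'}\,d\delta=
\begin{cases}2&\tau\cong\tau',\\0&\text{otherwise.}\end{cases}
$$
Next, replacing $\tilde\gamma$ by ${}^h\tilde\gamma$ multiplies $\Xi_\tau(Z_v\tilde\gamma)\overline{\Xi_{\tau'}(\tilde\gamma)}$ by
$$
(Nh,-1)_v\,(Nh,2-t)_v\,(Nh,2+t)_v=(Nh,t^2-4)_v .
$$
This is a nontrivial character of $h$ when $\gamma\ne\pm1$. Averaging over $h$ gives $\langle\Xi_\tau(Z_v\,\cdot),\Xi_{\tau'}\rangle=0$, and orthonormality follows.

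Finally, $\Theta_\tau$ vanishes on elements of trace zero, since they are conjugate to their negatives. As $\Theta_\tau$ is locally constant, $\Xi_\tau$ vanishes near $Z_v$. Near $1$ it equals $\dim\tau/|2|_v$. ∎

**Theorem 4.5.** *Let $D$ be a quaternion division algebra over a number field. Let $\chi$ be a unitary Hecke character with $\chi_v(-1)=\varepsilon_v$ for all $v$, and fix transfer factors as in Section 3.*

1. *Let $v\in\Sigma$. For each irreducible representation $\tau_v$ of $D_v^\times$ with central character $\chi_v$, there is a set $\Pi(\tau_v)$ of irreducible genuine representations of $\tilde G_v$ such that*
$$
\Xi_{\tau_v}=\sum_{\sigma_v\in\Pi(\tau_v)}\Theta_{\sigma_v}.
$$
*These sets partition the genuine dual of $\tilde G_v$. For real $v$ each has one element. For finite $v$ each has two elements, with different central characters, both of dimension $\dim\tau_v/(2|2|_v)$.*

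2. *There is a multiplicity-free decomposition*
$$
R=\bigoplus_{\tau\subset R_\chi}\ \ \bigoplus_{\substack{\sigma=\otimes\sigma_v,\ \sigma_v\in\Pi(\tau_v)\\ \sigma(\iota(-1))=1}}\sigma .
$$
*The $\tau$ correspond bijectively to the cuspidal representations of $\mathrm{GL}_2(\mathbf A)$ with central character $\chi$ that are square-integrable at the places of $\Sigma$.*

*Proof.* A character $\nu\circ N$ has central character $\nu^2$, which is trivial on $-1$ at every place. So $R_\chi$ has no one-dimensional constituent. The Jacquet–Langlands correspondence ([JL], [GJ, §8]) now gives the last assertion. It also shows that $R_\chi$ is multiplicity free, that $\tau_v$ is infinite-dimensional for $v\notin\Sigma$, and that $\tau$ is determined by these components.

Let $\Pi'(\tau)$ be the set of restricted tensor products $\sigma'=\otimes_{v\notin\Sigma}\sigma_v$ with $\sigma_v\in\Pi(\tau_v)$. By Theorem 4.1 these sets are disjoint.

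Fix an irreducible genuine representation $\sigma_\Sigma$ of the compact group $\tilde G_\Sigma$. Apply Proposition 4.3 to $f=f_\Sigma f'$, where $f_\Sigma=\overline\Theta_{\sigma_\Sigma}/\operatorname{vol}G_\Sigma$ and $f'$ is any genuine test function on $\tilde G(\mathbf A^\Sigma)$. Write $\sigma=\sigma_\Sigma\otimes\sigma'$, and let $m(\sigma)$ be its multiplicity in $R$. By (4.2) and Theorem 4.1,
$$
\sum_{\sigma'}m(\sigma)\operatorname{Tr}\sigma'(f')=\sum_\tau\Big\langle\prod_{v\in\Sigma}\Xi_{\tau_v},\,\Theta_{\sigma_\Sigma}\Big\rangle\sum_{\sigma'\in\Pi'(\tau)}\frac{1+\sigma(\iota(-1))}2\operatorname{Tr}\sigma'(f').
$$
Both sides converge absolutely when $f'=f_1*f_1^*$. Indeed, all $\operatorname{Tr}\sigma'(f')$ are then nonnegative, and $R(f)$ and $R_\chi(\varphi)$ are of trace class. So the linear independence of unitary characters [LL, Lemma 6.1] allows us to equate coefficients. We find that $m(\sigma)=0$ unless $\sigma(\iota(-1))=1$ and $\sigma'\in\Pi'(\tau)$ for some $\tau$. In that case
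$$
m(\sigma)=\Big\langle\prod_{v\in\Sigma}\Xi_{\tau_v},\,\Theta_{\sigma_\Sigma}\Big\rangle .\tag{4.3}
$$
Thus (2) will follow from (1). At real places, (1) is contained in Lemma 4.4.

Suppose that $\sigma$ occurs in $R$, with central characters $\zeta_v$ at the places $v\in\Sigma$. Keep $\sigma'$ fixed, and apply (4.3) to every irreducible representation of $\tilde G_\Sigma$ with these central characters. This shows that $\prod_{v\in\Sigma}\Xi_{\tau_v,\zeta_v}$ is a combination of irreducible characters with nonnegative integer coefficients. It has norm $1$ by Lemma 4.4, so it equals $\Theta_{\sigma_\Sigma}$. Each factor $\Xi_{\tau_v,\zeta_v}$ is therefore a multiple of $\Theta_{\sigma_v}$. It has norm $1$ and is positive near the identity, so it equals $\Theta_{\sigma_v}$.

For $v\in\Sigma$, the compact group $\tilde G_v$ acts freely on $\iota(G(F))\backslash\tilde G(\mathbf A)$. Hence each of its irreducible genuine representations occurs in $R$. For finite $v$, the orthonormal family $\{\Xi_{\tau_v,\zeta}\}$ therefore contains every irreducible genuine character. These characters already form an orthonormal basis of the genuine class functions, so the two families coincide. This proves (1). ∎

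In particular, if $s\ge1$ places have packets with two elements, then exactly $2^{s-1}$ constituents of $R$ lie over $\tau$. Every $\tau$ therefore occurs when $D$ ramifies at a finite place.

### 4.4. Critical weights and generating weights

**Corollary 4.6.** *No constituent of $R$ has an even Weil representation, for any additive character, as its component at a place $v\notin\Sigma$.*

*Proof.* An even Weil representation is nontempered with exponent $1/2$. By Theorems 4.1 and 4.5, the component $\sigma_v$ is either square-integrable or has the exponents of a generic unitary representation of $\mathrm{PGL}_2(F_v)$. Those exponents have real part of absolute value less than $1/2$. ∎

We now return to the setting of Section 2.

**Theorem 4.7.** *For every congruence representation $\rho$ on every compact Shimura curve,*
$$
M_{1/2}(\rho)=0\qquad\text{and}\qquad\dim M_k(\rho)=\mathrm{RR}_k(\rho)\quad\text{for }k=\tfrac32,\tfrac52,\dots
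$$

*Proof.* Let $f\in M_{1/2}(\rho)$. Define a $V$-valued function on $\tilde G(\mathbf A)$ by
$$
\Phi\big(\iota(\gamma)\,(g,\phi)\,u\big)=\phi(i)^{-1}\,r(u)^{-1}f(g\cdot i)
$$
for $\gamma\in G(F)$, $(g,\phi)\in\mathrm{Mp}_2(\mathbf R)$ and $u\in\tilde K$. Such products exhaust $\tilde G(\mathbf A)$ by strong approximation. The transformation law of $f$ makes $\Phi$ well defined.

The coordinates of $\Phi$ are smooth vectors in $R$, of weight $1/2$ at $v_0$, killed by the lowering operator. If $f\neq0$, some constituent of $R$ therefore has lowest weight $1/2$ at $v_0$. Its component there is an even Weil representation, contrary to Corollary 4.6.

Since $\rho^*$ is also a congruence representation, the dimension formula follows from (2.2). ∎

**Corollary 4.8.** *The multiplicities of the generating weights of $M(\rho)$ over $\mathbf C[P,Q]$ are given by (2.1), with $h_k=0$ for $k\le\frac12$ and $h_k=\mathrm{RR}_k(\rho)$ for $k\ge\frac32$. All generating weights lie between $\frac32$ and $a+b+\frac12$.*

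*Proof.* Only the upper bound remains to be shown. The Koszul complex of $P,Q$ is an exact sequence of bundles, so the alternating sum (2.1) vanishes for Euler characteristics. Hence $m_k=0$ once $k-a-b\ge\frac32$. ∎

For $(a,b)=(4,6)$, the two weights just outside this range are $1/2$ and $23/2$. These are the weights shown in [CFK] to be absent for the cyclic modules of order $2p^r$. On a compact Shimura curve the corresponding weights are absent for every congruence representation.

**Example 4.9.** Let $F=\mathbf Q$ and $\Sigma=\{2,3\}$. We may take $\chi=\left(\frac{12}{\cdot}\right)$. Eigenforms of weight $n+\frac12$ on the Shimura curves of discriminant $6$ then lift to cuspidal newforms of weight $2n$ and nebentypus $\left(\frac{12}{\cdot}\right)$. By Deligne's theorem they are tempered at all split primes, with no exception in weight $3/2$.

If instead $\Sigma=\{p,\infty\}$ with $p\equiv3\pmod 4$, we may take $\chi=\left(\frac{\cdot}{p}\right)$. Genuine forms of archimedean dimension $m$ then lift to newforms of the odd weight $2m+1$.

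**Remark 4.10.** Theorem 4.5 also gives a spectral gap. On a compact Shimura curve, an eigenvalue of the weight $1/2$ Laplacian for a congruence representation has the form $(1-s^2)/4$, where $s$ is an archimedean exponent of a cusp form on $\mathrm{GL}_2$. The bound $|\mathrm{Re}\,s|\le7/64$ of [BB] shows that every eigenvalue is at least $\frac14-\left(\frac7{128}\right)^2$. On modular curves, by contrast, theta series give the eigenvalue $3/16$.

## References

[A] J. Adams, *Lifting of characters on orthogonal and metaplectic groups*, Duke Math. J. 92 (1998).

[BB] V. Blomer and F. Brumley, *On the Ramanujan conjecture over number fields*, Ann. of Math. 174 (2011).

[BD] J.-L. Brylinski and P. Deligne, *Central extensions of reductive groups by $K_2$*, Publ. Math. IHÉS 94 (2001).

[CFK] L. Candelori, C. Franc and G. S. Kopp, *Generating weights for the Weil representation attached to an even order cyclic quadratic module*, arXiv:1606.07844.

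[F] Y. Flicker, *Automorphic forms on covering groups of GL(2)*, Invent. Math. 57 (1980).

[GJ] S. Gelbart and H. Jacquet, *Forms of GL(2) from the analytic point of view*, Proc. Sympos. Pure Math. 33, part 1 (1979).

[GS] W. T. Gan and G. Savin, *Representations of metaplectic groups I: epsilon dichotomy and local Langlands correspondence*, Compos. Math. 148 (2012).

[HI] K. Hiraga and T. Ikeda, *The trace formula for covering groups of $\mathrm{SL}_2$ and its applications* (in Japanese), RIMS Kôkyûroku 1767.

[JL] H. Jacquet and R. P. Langlands, *Automorphic forms on GL(2)*, Lecture Notes in Math. 114 (1970).

[KP] D. Kazhdan and S. J. Patterson, *Metaplectic forms*, Publ. Math. IHÉS 59 (1984).

[L1] W.-W. Li, *Transfert d'intégrales orbitales pour le groupe métaplectique*, Compos. Math. 147 (2011).

[L2] W.-W. Li, *La formule des traces stable pour le groupe métaplectique: les termes elliptiques*, Invent. Math. 202 (2015).

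[LL] J.-P. Labesse and R. P. Langlands, *L-indistinguishability for SL(2)*, Canad. J. Math. 31 (1979).

[Lu] C. Luo, *Endoscopic character identities for metaplectic groups*, J. Reine Angew. Math. 768 (2020).

[R] D. Renard, *Transfert d'intégrales orbitales entre Mp(2n,R) et SO(n+1,n)*, Duke Math. J. 95 (1998).

[Sc] J. Schultz, *Lifting of characters of $\widetilde{\mathrm{SL}}_2(F)$ and $\mathrm{SO}_{1,2}(F)$ for $F$ a nonarchimedean local field*, Ph.D. thesis, University of Maryland (1998).

[Sh] G. Shimura, *On modular forms of half integral weight*, Ann. of Math. 97 (1973).

[Sk] N.-P. Skoruppa, *Jacobi forms of critical weight and Weil representations*, in Modular Forms on Schiermonnikoog, Cambridge Univ. Press (2008).

[SS] J.-P. Serre and H. M. Stark, *Modular forms of weight 1/2*, Lecture Notes in Math. 627 (1977).

[SZ] L. Shi and Y. Zhao, *What are the extended pure inner forms of a cover?*, arXiv:2506.08696.

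[T] T. Thomas, *The character of the Weil representation*, J. London Math. Soc. 77 (2008).

[W] J.-L. Waldspurger, *Correspondances de Shimura et quaternions*, Forum Math. 3 (1991).
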